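\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grp}[1]{\langle #1\rangle}

\title{Random subgroups, automorphisms, acylindricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
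\maketitle

\begin{abstract}
Let $G$ be any finitely generated acylindrically hyperbolic group with no non-trivial finite normal subgroup, and let $H$ be a random subgroup. We prove that, with probability exponentially close to 1, an automorphism of $G$ taking some non-trivial element of $H$ into $H$ must be conjugation by an element of $H$. When finite normal subgroups are present, we determine these automorphisms exactly. We also construct a finitely generated acylindrically hyperbolic group whose automorphism group is not acylindrically hyperbolic. This answers a question of Genevois, and shows that $H$, though malnormal in $\Aut(G)$, need not be hyperbolically embedded in it.
\end{abstract}

\section{Introduction}

Given a subgroup $H$ of a group $G$, let $\Aut(G,H)$ be its stabilizer in $\Aut(G)$. This stabilizer contains the group $\Inn_H(G)$ of conjugations by elements of $H$. Guirardel and Levitt \cite{GL} suggested that it should contain little else when $H$ is a \emph{random subgroup}, that is, when $H$ is generated by $p$ independent random walks of length $n$ (see Section \ref{notations}).

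They proved that $\Inn_H(G)$ has finite index in $\Aut(G,H)$, with probability tending to 1, when $G$ is non-elementary hyperbolic relative to slender subgroups. They expected the two groups to coincide when $G$ is moreover torsion-free. For the simple random walk on a free group they obtained this equality through the following stronger property (for $p=1$, see also \cite{KSS}).

\begin{dfn}[\cite{GL}]
One calls $H$ \emph{$\Aut$-malnormal} if $\alpha(H)\cap H=\{1\}$ for all $\alpha\in\Aut(G)\setminus\Inn_H(G)$.
\end{dfn}

Our main result is that acylindrical hyperbolicity alone suffices.

\begin{thm}[Corollary \ref{aut}]\label{main1}
Let $G$ be a finitely generated acylindrically hyperbolic group with no non-trivial finite normal subgroup. With probability tending to 1 exponentially fast, a random subgroup $H$ is $\Aut$-malnormal, and hence $\Aut(G,H)=\Inn_H(G)$.
\end{thm}

In general $G$ has a maximal finite normal subgroup $E$, and the kernel $K$ of $\Aut(G)\to\Aut(G/E)$ is finite. Each element of $K$ is the identity on a subgroup of finite index, so $K$ is an obstruction to $\Aut$-malnormality. It is the only one.

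\begin{thm}[Corollary \ref{aut}]\label{main2}
Let $H$ be a random subgroup of a finitely generated acylindrically hyperbolic group $G$. With probability tending to 1 exponentially fast,
\[
\{\alpha\in\Aut(G)\mid\alpha(H)\cap H\ne\{1\}\}=\Inn_H(G)\,K,
\]
and $\Aut(G,H)=\Inn_H(G)\times K_H$, where $K_H$ is the pointwise stabilizer of $H$ in $K$.
\end{thm}

Theorem \ref{endo} is a version for endomorphisms. Finite generation cannot be dropped: in a free group of infinite rank, $H$ lies in a proper free factor.

Since \cite{GL}, the group $\Aut(G)$ has been shown to be acylindrically hyperbolic in many cases. Extending \cite{Gen}, Genevois and Horbez \cite{GH} proved this for infinitely-ended groups, and for non-elementary relatively hyperbolic groups whose peripheral subgroups are not relatively hyperbolic. See \cite{EH,SV} for other classes. For such groups, results of the above type may be obtained by applying inside $\Aut(G)$ the work of Maher and Sisto \cite{MS}, who show that random subgroups are hyperbolically embedded up to a finite group. Genevois \cite[Question 1.1]{Gen} asked whether $\Aut(G)$ is acylindrically hyperbolic for \emph{every} finitely generated acylindrically hyperbolic $G$. One could therefore hope to replace ``malnormal'' by ``hyperbolically embedded in $\Aut(G)$'' in Theorem \ref{main1}. This is impossible.

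\begin{thm}[Theorem \ref{example}]\label{main3}
There is a 4-generated, torsion-free, acylindrically hyperbolic group $G$ with no non-zero $\Aut(G)$-invariant homogeneous quasimorphism. The group $\Aut(G)$ is not acylindrically hyperbolic.
\end{thm}

Thus Theorem \ref{main1} cannot be proved through an acylindrical action of $\Aut(G)$. We do not use JSJ decompositions either. We fix an action of $G$, twist it by all automorphisms, and rely on the following principle:

{\it A random word behaves typically in all actions of a uniform family at once.}

There are infinitely many actions. But if the word is cut into blocks of a fixed length $M$, we only need to know which pairs of words of length $M$ can fellow travel, and there are finitely many possibilities for this, independently of $n$. It remains to count the ways in which blocks may be paired. These pairings are planar, so their number is only exponential in $n/M$. The same method gives a counterpart of the non-splitting results of \cite{GL}, with no restriction on edge groups.

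\begin{thm}[Corollary \ref{trees}]
Let $G$ be finitely generated and not virtually cyclic, and fix $k,C$. With probability tending to 1 exponentially fast, a random subgroup acts freely on all non-trivial $(k,C)$-acylindrical $G$-trees.
\end{thm}

Several ingredients have antecedents. Matching estimates for one fixed action are due to Calegari--Maher \cite{CM} and Maher--Sisto \cite{MS}. We use Schottky sets as Gou\"ezel does \cite{Gou}. Non-crossing matchings of random words in free groups are studied in \cite{GK}. Lemma \ref{exist} rests on Paulin's limiting and commutator arguments \cite{Pau}, and is close to results on uniform growth \cite{BF,FS}. In free groups, Kapovich \cite{Kap} has used currents to get small cancellation estimates which are uniform over all automorphisms. The last step in the proof of Theorem \ref{main3} is a variant of the Rips construction \cite{Rips}.

\section{Notations and conventions}\label{notations}

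Until Section \ref{secex}, we fix a group $G$ and a probability measure $\mu$ whose support $S$ is finite and generates $G$ as a semigroup, as in \cite{GL}. Let $\mu_0=\min_{s\in S}\mu(s)$. We denote by $S^M$ the set of words of length $M$ in $S$, with the product measure, and we write $g\in S^M$ if $g$ is represented by such a word.

A \emph{random walk} is the sequence of prefixes $w_0=1,w_1,\dots,w_n$ of a random word of $S^n$. We fix $p\ge1$. A \emph{random subgroup} is $H=\grp{W_1,\dots,W_p}$, where $W_i=w_{i,n}$ and the $p$ walks are independent. A property holds \emph{generically} if it fails with probability at most $Ce^{-\kappa n}$, for some $C,\kappa>0$. In particular we may always assume that $n$ is large.

Given $M$, let $N=\lfloor n/M\rfloor$. The first $NM$ letters of a walk form $N$ independent \emph{blocks} $u_1,\dots,u_N\in S^M$. For fixed $M$, Hoeffding's inequality shows that generically
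\begin{equation}\label{hoef}
\Big|\frac1N\sum_iF(u_i)-\bbE F\Big|\le1\quad\text{for all functions }F:S^M\to\{0,\dots,M\}.
\end{equation}

An isometric action is \emph{acylindrical} if, for each $R$, there are $L(R)$ and $C(R)$ such that at most $C(R)$ elements move two given points at distance $\ge L(R)$ by at most $R$. A group is \emph{acylindrically hyperbolic} if it acts acylindrically on a geodesic hyperbolic space with two independent loxodromic elements \cite{Osin}. In an acylindrical action on such a space, the stabilizer of the pair of fixed points of a loxodromic element is virtually cyclic \cite[Section 6]{DGO}. We write $\ad_g$ for $x\mapsto gxg^{-1}$.

\section{Broken lines in hyperbolic spaces}

Call a metric space \emph{thin} if any six points may be mapped to an $\R$-tree so that distances change by at most $1/100$. By Gromov's tree approximation lemma, a $\delta$-hyperbolic space becomes thin once its metric is divided by a large constant depending only on $\delta$. In a thin space, Gromov products satisfy $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-1/10$.

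A \emph{segment} is a pair of points $I=(x,x')$, of length $|I|=d(x,x')$. The function $\pi_I(z)=(z|x')_x$ is 1-Lipschitz, with values in $[0,|I|]$. The \emph{shadow} of $J=(z,z')$ on $I$ is the interval bounded by $\pi_I(z)$ and $\pi_I(z')$. Its length is the \emph{overlap}
\[
\ov(I,J)=\tfrac12\,|d(x,z')+d(x',z)-d(x,z)-d(x',z')|,
\]
which is symmetric and does not depend on orientations. In a tree, it is the length of the intersection of the two geodesics. The overlap of $(x,z)$ and $(z,x')$ is $(x|x')_z$. We say that $z$ is \emph{$r$-close} to $(x,x')$ if $(x|x')_z\le r$.

We use three facts about thin spaces. The first two follow from the case of a tree, and the third is the usual local-to-global principle.
\begin{itemize}
\item[(T1)] If the shadows of $J$ and $J'$ on $I$ share an interval of length $L$, then $\ov(J,J')\ge L-1$.
\item[(T2)] If $z,z'$ are $r$-close to $I$, then $d(z,z')\le|\pi_I(z)-\pi_I(z')|+2r+1$. If $z$ is $r$-close to $I$, and $\pi_I(z)$ lies in the shadow of $J$ at distance $\ge1$ from its ends, then $z$ is $(r+1)$-close to $J$.
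\item[(T3)] Suppose that $(z_{i-1}|z_{i+1})_{z_i}\le r$ for $0<i<k$, and $d(z_i,z_{i+1})\ge2r+1$ for $0<i<k-1$. Then $(z_i|z_l)_{z_j}\le r+1$ whenever $0\le i<j<l\le k$.
\end{itemize}

\subsection{Tiles}\label{tiles}

A \emph{broken line} is a sequence $x_0,\dots,x_N$, with \emph{pieces} $I_i=(x_{i-1},x_i)$. Let $A$ be a segment. If $\pi_A(x_0)\le\pi_A(x_N)$, the \emph{tile} of $I_i$ on $A$ is
\[
D_i=\big[\max_{k<i}\pi_A(x_k),\ \max_{k\le i}\pi_A(x_k)\big].
\]
Otherwise we use minima. The tiles are consecutive intervals covering the shadow of $(x_0,x_N)$, and a non-degenerate tile $D_i$ lies in the shadow of $I_i$.

Consider a second broken line, with $N'$ pieces $I'_j$ and tiles $D'_j$ on $A$. By (T1),
\begin{equation}\label{tile}
\ov(I_i,I'_j)\ge|D_i\cap D'_j|-1 .
\end{equation}
The pairs $(i,j)$ with $|D_i\cap D'_j|>0$ lie on a monotone lattice path joining two opposite corners of $[1,N]\times[1,N']$. Such a path has fewer than $N+N'$ vertices. If $N=N'$, there are at most $8^N$ such paths.

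\subsection{Folding}

A \emph{catalogue} of order $N$ is a family of at most $8^N$ subsets of $\{1,\dots,N\}^2$, each of cardinality at most $2N$. The lattice paths above form a catalogue. The next lemma is a coarse version of the free reduction of a word.

\begin{lem}\label{fold}
For each $N$ there is a catalogue of order $N$, involving only pairs with $i<j$, with the following property. For any broken line $x_0,\dots,x_N$ in a thin space, there are a set $P$ in the catalogue and weights $e_{ij}\ge0$, for $(i,j)\in P$, such that:
\begin{enumerate}
\item $e_{ij}\le\ov(I_i,I_j)$;
\item the pairs involving a given index $k$ have total weight at most $|I_k|$;
\item $\sum_i|I_i|\le d(x_0,x_N)+2\sum e_{ij}+10N$.
\end{enumerate}
\end{lem}

\begin{proof}
Gromov products are based at $x_0$, and $\delta=1/10$. Let $h_j=d(x_0,x_j)$ and $b_j=(x_{j-1}|x_j)$, so that $|I_j|=(h_{j-1}-b_j)+(h_j-b_j)$.

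We maintain a stack of indices, initially empty. An index $i$ on the stack carries a non-empty interval $[b_i+1,\tau_i]$, with $\tau_i\le h_i$. After step $j$ we require:
\begin{itemize}
\item if $i$ is just below $i'$, then $(x_i|x_{i'})\ge\tau_i$ and $\tau_i+\delta\le b_{i'}+1$;
\item if $i$ is on top, then $(x_i|x_j)\ge\tau_i$.
\end{itemize}
The intervals are then disjoint and contained in $[0,h_j]$. Induction from the top down gives $(x_i|x_j)\ge\tau_i-\delta$ for every $i$ on the stack.

At step $j$, we \emph{examine} the top index $i$, if there is one. If $(x_i|x_j)<b_i+1$, we remove $i$ and examine the next index. Otherwise we replace $\tau_i$ by $\min\{\tau_i,(x_i|x_j)\}$ and stop examining. Finally, if $h_j\ge b_j+1$, we put $j$ on top with $\tau_j=h_j$. The requirements are preserved: if we stopped at $i$, then $(x_i|x_j)\ge\tau_i$ and $(x_i|x_{j-1})\ge\tau_i-\delta$, so $b_j\ge\tau_i-2\delta$.

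Let $P$ be the set of pairs $(i,j)$ such that $i$ is examined at step $j$. There are at most $N$ removals and $N$ stops, so $|P|\le2N$. The set $P$ is determined by the number of removals at each step and the set of indices put on the stack, so there are at most $4^N2^N$ possibilities.

Let $D_{ij}$ be the interval lost by $i$ at step $j$, and $e_{ij}=\max\{0,|D_{ij}|-2\}$. We have
\[
D_{ij}\subset[b_i,h_i]\cap[(x_i|x_j),\,(x_i|x_{j-1})+\delta].
\]
Up to $\delta$, these two intervals are the shadows of $I_i$ and $I_j$ on $(x_0,x_i)$, so (T1) gives 1.

For fixed $i$, the $D_{ij}$ are disjoint in $[b_i,h_i]$. For fixed $j$, they are disjoint in $[0,h_{j-1}]$. Moreover $e_{ij}>0$ implies $(x_i|x_{j-1})>(x_i|x_j)+\delta$, hence $(x_i|x_j)\ge b_j-\delta$ and $D_{ij}\subset[b_j-\delta,h_{j-1}]$. This gives 2.

Finally $\sum(h_i-b_i-1)\le h_N+\sum|D_{ij}|\le h_N+\sum e_{ij}+4N$, while $2\sum(h_i-b_i)=h_N+\sum|I_i|$. This gives 3.
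\end{proof}

\section{Random walks in uniform families of actions}

\subsection{Regular actions}

We consider a group $\Gamma$ acting isometrically on a thin space $X$, a homomorphism $\rho:G\to\Gamma$, and a point $y\in X$. We write $gx$ for $\rho(g)x$.

\begin{dfn}\label{regular}
Such an action is \emph{$m$-regular} if there are $f,g\in G$, with $1,f,g\in S^m$, such that:
\begin{enumerate}
\item $d(y,sy)\le1$ for all $s\in S$;
\item $d(y,fy),d(y,gy)\ge100$, and $(uy|vy)_y\le1$ for any two distinct letters $u,v$ among $f^{\pm1},g^{\pm1}$;
\item at most $m$ elements of $\Gamma$ move both $f^{-1}y$ and $gy$ by at most $100$.
\end{enumerate}
\end{dfn}

An $m$-regular action is $m'$-regular for every multiple $m'$ of $m$. Fix $e\ge1$ with $1\in S^e$. If $a,b\in G$ and $l>0$ is a multiple of $e$, then $1,a^l,b^l$ lie in a common $S^m$, with $m$ as large as we wish. Hence a non-elementary acylindrical action of $G$ becomes $m$-regular for some $m$ after rescaling: take for $f,g$ high powers of independent loxodromic elements. We need a uniform version of this remark. Let
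\[
\lambda(\rho)=\inf_{x\in X}\max_{s\in S}d(x,\rho(s)x).
\]

\begin{lem}\label{exist}
Given $\delta$ and acylindricity functions, there is $m$ with the following property. Let $\Gamma$ act acylindrically, with these functions, on a geodesic $\delta$-hyperbolic space $(X,d)$, and let $\rho:G\to\Gamma$ have an image which is not virtually cyclic. Assume that $\lambda(\rho)\ge m$, or that $X$ is a tree and $\lambda(\rho)\ge1$. Then the action on $(X,d/\lambda)$ is $m$-regular, for some base point and some $\lambda\ge\lambda(\rho)$.
\end{lem}

\begin{proof}
There are $R_0,N_0$, depending only on $\delta$ and the acylindricity functions, such that:
\begin{itemize}
\item[$(*)$] if $R\ge R_0$ and $d(x,x')\ge100R$, the elements moving $x$ and $x'$ by at most $R$ have at most $N_0$ distinct commutators.
\end{itemize}
Indeed, on the part of a geodesic $[x,x']$ at distance $\ge2R$ from the ends, such an element acts as a translation of amplitude $\le2R$, up to an error $O(\delta)$. So the commutators move the two points at distance $20R$ from the ends by $O(\delta)$, and acylindricity applies.

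If the lemma is false, let $(\Gamma_k,X_k,\rho_k)$ be a counterexample for $m=k!$. Let $\lambda_k=\lambda(\rho_k)$, and choose $y_k$ moved at most $2\lambda_k$ by $S$. The ultralimit of $(X_k,d/\lambda_k,y_k)$ is a pointed $\R$-tree $(T,y)$, on which $G$ acts with no fixed point. As $G$ is finitely generated, some $a\in G$ is hyperbolic in $T$. Statements about $X_k$ are meant for almost every $k$.

We claim that, for some $s\in S$, the axes of $a$ and $b=sas^{-1}$ have bounded intersection. If they share a ray, then $b,1,a,\dots,a^{N_0}$ have bounded displacement along it. By $(*)$, two of the commutators $[b,a^i]$ agree in $\Gamma_k$, so $\rho_k(b)$ commutes with a non-zero power of $\rho_k(a)$. These two elements are loxodromic by (T3), so they have the same pair of fixed points, and $\rho_k(s)$ preserves this pair. This cannot hold for all $s$, since $\rho_k(G)$ is not virtually cyclic. The claim follows.

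Let $f=a^l$ and $g=b^l$, with $l$ a large multiple of $e$. In $T$, the Gromov products in condition 2 are less than some $D\ge2$ independent of $l$. From now on we give $X_k$ the metric $d/(D\lambda_k)$. It is thin, and conditions 1 and 2 hold if $l$ is large.

Let $\gamma\in\Gamma_k$ move $f^{-1}y_k$ and $gy_k$ by at most 100. Since $y_k$ is 1-close to the segment joining these points, $\gamma$ moves $y_k$ by at most 200. Thus $\gamma$ and $a$ move $y_k$ and $a^{-l}y_k$ by amounts bounded independently of $l$. For $l$ large, $(*)$ shows that $\gamma\rho_k(a)\gamma^{-1}$ takes at most $N_0$ values. The same is true of $\gamma\rho_k(b)\gamma^{-1}$. So $\gamma$ lies in one of $N_0^2$ cosets of the centralizer of $\rho_k(\grp{a,b})$.

This centralizer fixes the four endpoints of the independent loxodromic elements $f,g$. It therefore moves a center $x$ of an ideal triangle by $O(\delta)$ in the original metric, and it moves every $f^jx$ by the same amount. By acylindricity, its order is bounded independently of $k$. Hence almost all our actions are $m$-regular for a single $m$, a contradiction.
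\end{proof}

\subsection{One action at a time}

Given an action and a word $u$, let $J(u)=(y,uy)$.

\begin{prop}\label{one}
Fix $m$. There is $c_0>0$ such that, given $\eps,\eta>0$, the following holds for all large enough $M$. For every $m$-regular action:
\begin{enumerate}
\item $\bbE|J(w_M)|\ge c_0M$;
\item for every segment $I$ with $|I|\le M^2$, the probability that $\ov(I,\gamma J(w_M))\ge\eps M$ for some $\gamma\in\Gamma$ is at most $\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
No constant in this proof depends on the action. Write $J=J(w_M)$.

\emph{Return probabilities.} By (T3), $\rho(f)$ and $\rho(g)$ freely generate a free group. By non-amenability, the norm of $1+\rho(f)+\rho(g)$ on $\ell^2(\Gamma)$ is a universal constant less than 3. Since $\mu^{*m}$ gives mass $\ge\mu_0^m$ to each of $1,f,g$, there are $C$ and $\beta<1$ with
\begin{equation}\label{spec}
\bbP(\rho(w_t)=\gamma)\le C\beta^t\qquad\text{for all }t\ge0,\ \gamma\in\Gamma.
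\end{equation}

\emph{Marks.} Call $\gamma\in\Gamma$ an \emph{$r$-mark} of a segment $I$ if $\gamma f^{-1}y$ and $\gamma gy$ are $r$-close to $I$. Let $V(I)$ be the set of 6-marks. Classify them by the integer parts of $\pi_I(\gamma f^{-1}y)$ and $\pi_I(\gamma gy)$, which differ by at most $2m+1$. By (T2) and condition 3, each class has at most $m$ elements. Increasing $C$, we get
\begin{equation}\label{marks}
|V(I)|\le C(|I|+1).
\end{equation}

Say that a time $t\in[0,M]$ is \emph{marked} if $\rho(w_t)$ is a 5-mark of $J$. We claim that \emph{a given interval of $q$ times contains a marked time with probability tending to 1 as $q\to\infty$}, uniformly in $M$ and the interval.

First, for any $x\in X$, at most one $j\ge1$ satisfies $(y|gf^jx)_{gy}>4$. Indeed, with $p_j=f^{-j}y$ and $q_j=f^{-j}g^{-1}y$, this inequality reads $(q_j|x)_{p_j}>4$. For $k\ne j$ we have $(q_j|p_k)_{p_j}\le2$ by (T3), so $(x|p_k)_{p_j}\le3$. If $k$ also satisfied the inequality, we would get $d(p_j,p_k)=(x|p_k)_{p_j}+(x|p_j)_{p_k}\le6$, contradicting (T3). Likewise, at most one $j\ge1$ satisfies $(y|f^{-1}g^{-j}x)_{f^{-1}y}>4$.

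Now fix $u,u'\in G$, and apply (T3) with $r=4$ to the points
\[
f^{-1}g^{-j}u^{-1}y,\quad f^{-1}y,\quad y,\quad gy,\quad gf^ju'y.
\]
We see that, for all but at most two values of $j$, the element $\rho(ug^jf)$ is a 5-mark of $J(u\cdot g^jf\cdot gf^j\cdot u')$.

Fix $k$, and let $m'=(k+1)m$. For $1\le j\le k$, choose $v_j\in S^{2m'}$ whose halves represent $g^jf$ and $gf^j$. A string of $2m'$ letters may be sampled by tossing a coin with probability of success $\theta=\mu_0^{2m'}$, then choosing $v_j$ with $j$ uniform in case of success, and using a suitable other law otherwise. Do this for $\lfloor(q-1)/2m'\rfloor$ disjoint strings in our interval. Condition on the coins and on all letters outside the first successful string. The middle time of that string is marked with probability $\ge1-2/k$. So the probability of having no marked time is at most $(1-\theta)^{\lfloor(q-1)/2m'\rfloor}+2/k$. This proves the claim.

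\emph{Proof of 1.} Let $A$ be the number of marked times, and $B$ the number of pairs of times $(s,t)$ with $\rho(w_s)=\rho(w_t)$. By the claim $\bbE A$ is at least linear in $M$, and by \eqref{spec} $\bbE B$ is at most linear. By Cauchy--Schwarz, $A^2\le|V(J)|\,B$, and then $(\bbE A)^2\le\bbE|V(J)|\cdot\bbE B$. We conclude by \eqref{marks}.

\emph{Proof of 2.} By the claim, applied to a bounded number of intervals, with probability tending to 1 every time is within $\eps M/100$ of a marked time. Assume this. As $\pi_J(w_ty)$ goes from $0$ to $|J|$ by steps of size $\le1$, its values at marked times are $(\eps M/100+1)$-dense in $[0,|J|]$.

Suppose that the shadow of $\gamma^{-1}I$ on $J$ has length $\ge\eps M$. We find marked times $s<t$ such that $\pi_J(w_sy)$ and $\pi_J(w_ty)$ lie in this shadow, at least $\eps M/20$ from its ends and at least $\eps M/2$ apart. Then $t-s\ge\eps M/2$. For $M$ large, (T2) shows that $\gamma\rho(w_s)$ and $\gamma\rho(w_t)$ belong to $V(I)$. So $\rho(w_s^{-1}w_t)$ lies in $V(I)^{-1}V(I)$, a set which does not depend on $\gamma$. By \eqref{spec} and \eqref{marks}, the probability that such $s,t$ exist is $O(M^6\beta^{\eps M/2})$.
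\end{proof}

\subsection{All actions at once}

The following lemma allows us to exchange the quantifiers.

\begin{lem}\label{count}
Given $\eps>0$, there is $\eta>0$ with the following property. Let $u_1,\dots,u_N$ be independent blocks in $S^M$, and fix a catalogue of order $N$. Outside an event of probability at most $2^{|S|^{2M}-N}$, we have $\sum_{i\ne j}e_{ij}\le\eps N$ for every system of weights $e_{ij}\ge0$ such that:
\begin{itemize}
\item its support is contained in a member of the catalogue;
\item the pairs involving any given index have total weight at most 2;
\item there is $\mathcal R\subset S^M\times S^M$, of measure $\le\eta$, such that $e_{ij}>\eps/4$ implies $(u_i,u_j)\in\mathcal R$.
\end{itemize}
\end{lem}

\begin{proof}
If the sum exceeds $\eps N$, the pairs with $i\ne j$ and $e_{ij}>\eps/4$ have total weight more than $\eps N/2$. Take a maximal family of such pairs with pairwise disjoint indices. If it has $k$ members, this total weight is at most $4k$, so $k\ge\eps N/8$. For a given family and a given $\mathcal R$, the $k$ events $(u_i,u_j)\in\mathcal R$ are independent. Summing over $\mathcal R$, the member of the catalogue, and the family, we bound the probability by $2^{|S|^{2M}}8^N4^N\eta^{\eps N/8}$. Take $\eta^{\eps/8}=1/64$.
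\end{proof}

\begin{prop}\label{drift}
Fix $m$, and let $c_0$ be as in Proposition \ref{one}. Generically, $d(y,w_ny)\ge c_0n/3$ for all $m$-regular actions.
\end{prop}

\begin{proof}
Let $\eps=c_0/6$, let $\eta$ be given by Lemma \ref{count}, and fix a large $M\ge12/\eps$. Given an action, let $\mathcal R$ be the set of pairs $(u,u')$ such that $J(u)$ overlaps some $\Gamma$-translate of $J(u')$ by at least $\eps M/4$. It has measure $\le\eta$ by Proposition \ref{one}.

Apply Lemma \ref{fold} to the points $x_i=w_{iM}y$, and Lemma \ref{count} to the weights $e_{ij}/M$. Generically, $\sum e_{ij}\le\eps MN$ for all actions. By \eqref{hoef}, applied to $u\mapsto\lfloor|J(u)|\rfloor$, generically $\sum|I_i|\ge(c_0M-2)N$ for all actions. So $d(x_0,x_N)\ge(c_0-3\eps)MN=c_0MN/2$. The remaining letters contribute less than $M$.
\end{proof}

We next compare two actions on the same space. The second one need not be regular. Let $w,w'$ be random walks of length $n$ which are either independent or equal.

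\begin{prop}\label{match}
Fix $m$, $\Lambda\ge1$ and $\eps>0$, and set $\eps'=\eps/(8\Lambda)$. For each large enough $M$, the following holds generically. Consider any $m$-regular action $(\rho,y)$, any homomorphism $\rho':G\to\Gamma$, and any point $y'$ moved at most $\Lambda$ by $\rho'(S)$. Let $I_i,I'_i$ be the pieces of the broken lines $\rho(w_{iM})y$ and $\rho'(w'_{iM})y'$, for $0\le i\le N$. If
\[
\ov\big((y,\rho(w_n)y),\,(y',\rho'(w'_n)y')\big)\ge\eps n,
\]
then we are in the case of equal walks, and $\ov(I_i,I'_i)\ge\eps'M$ for at least $\eps'N$ indices $i$.
\end{prop}

\begin{proof}
Consider the tiles of both lines on $(y,\rho(w_{NM})y)$, and set
\[
e_{ij}=\max\{0,|D_i\cap D'_j|-1\}/(\Lambda M).
\]
All row sums and column sums are at most 1, and the support lies on a lattice path. If $M\ge8/\eps$ and $n$ is large, then
\[
\sum e_{ij}\ge(\eps n-2\Lambda M-2N)/(\Lambda M)\ge4\eps'N .
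\]
Let $\mathcal R$ be the set of pairs $(u,u')$ such that some translate of $(y,\rho(u)y)$ overlaps $(y',\rho'(u')y')$ by at least $\eps'M/4$. By Proposition \ref{one}, its measure is uniformly small for $M$ large. By \eqref{tile}, Lemma \ref{count} applies with $\eps'$ in place of $\eps$.

If the walks are independent, we apply it to their $2N$ blocks and get $\sum e_{ij}\le2\eps'N$, a contradiction. If they are equal, we get $\sum_ie_{ii}\ge3\eps'N$. As $e_{ii}\le1$, at least $\eps'N$ indices satisfy $e_{ii}\ge\eps'$.
\end{proof}

\begin{thm}\label{uniform}
Fix $m$. There is $c\in(0,1)$ such that the following holds generically. Consider any $m$-regular action, and any reduced word $h=h_1\cdots h_k$ in the letters $W_i^{\pm1}$. Let $x_j=h_1\cdots h_jy$ and $A=(y,hy)$. Then $\pi_A(x_j)-\pi_A(x_{j-1})\ge cn$ for all $j$. In particular, $d(y,hy)\ge cnk$.
\end{thm}

\begin{proof}
Cut each $W_i$ into two halves, whose lengths differ by at most one. We get $2p$ independent words. By Propositions \ref{drift} and \ref{match} (with $\rho'=\ad_\gamma\circ\rho$ and $y'=\gamma y$), there is $c\in(0,1)$ such that, generically and in all actions, $|J(u)|\ge cn$ for each half $u$, and $\ov(J(u),\gamma J(u'))\le r:=cn/10$ for different halves $u,u'$ and all $\gamma$.

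Consecutive halves in $h$ are different, because $h$ is reduced. So (T3) applies to the corresponding broken line $z_0,\dots,z_{2k}$. Since $\pi_A(z_j)=d(z_0,z_j)-(z_0|z_{2k})_{z_j}$, we get $\pi_A(z_{j+1})-\pi_A(z_j)\ge cn-3(r+1)\ge cn/2$.
\end{proof}

A simplicial $G$-tree (without inversions) is \emph{$(k,C)$-acylindrical} if pointwise stabilizers of arcs of length $k$ have order at most $C$. It is \emph{non-trivial} if $G$ fixes no point.

\begin{cor}\label{trees}
Assume that $G$ is not virtually cyclic, and fix $k,C$. Generically, $H$ acts freely on all non-trivial $(k,C)$-acylindrical $G$-trees.
\end{cor}

\begin{proof}
These actions have common acylindricity functions and satisfy $\lambda(\id)\ge1$. By Lemma \ref{exist} and Theorem \ref{uniform}, non-trivial elements of $H$ have unbounded orbits in all of them.
\end{proof}

\section{Automorphisms}

In this section $G$ is acylindrically hyperbolic. We fix a non-elementary acylindrical action on a geodesic space $X$, rescaled so as to be thin and regular with base point $o$. We choose $m$ such that this action is $m$-regular and Lemma \ref{exist} holds for all endomorphisms of $G$. Let $c$ be given by Theorem \ref{uniform}. Generically $H$ is free with basis $W_1,\dots,W_p$, and we denote by $\|h\|$ the cyclically reduced length in this basis. Let $J_i=(o,W_io)$.

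We write $\phi\equiv\psi$ if two endomorphisms satisfy $\phi(g)E=\psi(g)E$ for all $g$. The centralizer of a normal subgroup $G_0$ of finite index is normal, and it is finite because $G_0$ contains independent loxodromic elements. So it lies in $E$. This has two consequences. First, $\ad_\gamma\equiv\id$ implies $\gamma\in E$, since $\gamma$ then has finitely many conjugates. Second, if the fixed subgroup $\Fix\,\phi$ has finite index, then $\phi\equiv\id$: if $G_0\subset\Fix\,\phi$, then $g^{-1}\phi(g)$ centralizes $G_0$ for all $g$.

\subsection{Cosets}

\begin{lem}\label{coset}
Fix $\eps>0$. Generically, no coset of a subgroup of infinite index contains $w_t$ for $\eps n$ or more times $t<n$.
\end{lem}

\begin{proof}
A right coset is a left coset of a conjugate subgroup, so we consider left cosets. Let $L$ have infinite index, and $\nu=\frac1M\sum_{t<M}\mu^{*t}$. We first show that $\nu(L)\to0$ as $M\to\infty$, uniformly in $L$.

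For $x\in L\backslash G$ we have $|\nu(x)-\sum_s\mu(s)\nu(xs^{-1})|\le1/M$. Let $\nu(x_0)$ be maximal. Then $\nu(x_0)-\nu(xs^{-1})\le(\nu(x_0)-\nu(x)+1/M)/\mu_0$. So $\nu\ge\nu(x_0)-k\mu_0^{-k}/M$ at all points reached from $x_0$ by at most $k$ steps in $S^{-1}$. There are more than $k$ such points, as $L\backslash G$ is infinite. Hence $\nu(L)\le1/k+k\mu_0^{-k}/M$ for all $k$.

For $u\in S^M$, let $F_L(u)$ be the largest number of proper prefixes of $u$ lying in one left coset of $L$. Counting pairs of prefixes gives $\bbE F_L^2\le2M^2\nu(L)$. So we may fix $M$ with $\bbE F_L+1\le\eps M/2$ for all $L$. The walk visits a coset of $L$ at most $\sum F_L(u_i)+M$ times, and we conclude by \eqref{hoef}.
\end{proof}

\subsection{Endomorphisms with bounded displacement}

\begin{prop}\label{bounded}
Fix $\Lambda\ge1$ and $\eps>0$. The following holds generically. If $\phi$ is an endomorphism of $G$, if $\phi(S)$ moves $y\in X$ by at most $\Lambda$, and if $\ov(J_i,(y,\phi(W_j)y))\ge\eps n$ for some $i,j$, then $\phi\equiv\id$.
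\end{prop}

\begin{proof}
There is $L_0$ such that, for segments $I,I'$ of length $\le D$, the number of $\gamma\in G$ with $\ov(I,\gamma I')\ge L_0$ is bounded in terms of $D$ only. Indeed, join the ends of each segment by a geodesic. By (T2), such a $\gamma$ sends two integer points of the second geodesic, at distance $\ge L_0-4$, to within 4 of integer points of the first. For $L_0$ large, acylindricity bounds the number of $\gamma$ for each choice of these four points.

Apply Proposition \ref{match} with $\rho=\id$, $\rho'=\phi$, and $M\ge L_0/\eps'$. We get $i=j$; call this walk $w$. There are $\eps'N$ times $t$ such that $z_t=w_t^{-1}\phi(w_t)$ satisfies
\[
\ov\big((o,uo),\,z_t(y,\phi(u)y)\big)\ge L_0\quad\text{for some }u\in S^M.
\]
At these times, $z_t$ takes a number of values bounded independently of $n,\phi,y$. So it is constant on a set of $\eps''n$ times, with $\eps''>0$ fixed. But $z_s=z_t$ means $w_tw_s^{-1}\in\Fix\,\phi$. By Lemma \ref{coset}, $\Fix\,\phi$ has finite index.
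\end{proof}

\begin{cor}\label{sep}
Fix $\eps>0$. Generically, for all $\gamma\in G$:
\begin{enumerate}
\item if $\ov(J_i,\gamma J_j)\ge\eps n$, then $\gamma\in E$;
\item if $A=(o,ho)$ with $h\in H$, and $\ov(A,\gamma A)\ge\eps n$, then $\gamma\in HE$.
\end{enumerate}
\end{cor}

\begin{proof}
For 1, take $\phi=\ad_\gamma$ and $y=\gamma o$. For 2, we may assume $\eps\le c$. The segment $A$ is subdivided into $H$-translates of the $J_i$, whose shadows are consecutive intervals of length $\ge cn$ by Theorem \ref{uniform}. By (T1), one of these pieces $kJ_i$ overlaps $\gamma A$ by at least $\eps n/2-1$. Repeating the argument on $\gamma A$, we get $k'\in H$ with $\ov(kJ_i,\gamma k'J_j)\ge\eps n/5$. Now apply 1 with $\eps/5$.
\end{proof}

We also need assertion 1 at all intermediate scales. Given $q$, cut each $W_i$ into \emph{windows} of $q$ letters, the last one possibly shorter. A window $u$ is \emph{$\eps$-good} if it has $q$ letters, and $\ov((o,uo),\gamma(o,uo))\ge\eps q$ implies $\gamma\in E$.

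\begin{lem}\label{windows}
Given $\eps>0$, there is $q_0$ such that generically, for all $q_0\le q\le cn/20$ and all $i$, at most $cn/10$ letters of $W_i$ lie outside $\eps$-good windows.
\end{lem}

\begin{proof}
The full windows are independent. By Corollary \ref{sep}, applied to one walk of length $q$, each fails to be good with probability at most $Ce^{-\kappa q}$. For $q$ large, the probability that at least $cn/(20q)$ of them fail is at most $2^{n/q}(Ce^{-\kappa q})^{cn/(20q)}\le e^{-\kappa cn/40}$. Now sum over $q$ and $i$.
\end{proof}

\subsection{$\Aut$-malnormality}

\begin{thm}\label{endo}
The following holds generically. Let $\phi$ be an endomorphism of $G$ with $\phi(h_1)=h_2$, where $h_1,h_2\in H$ are non-trivial and $\|h_1\|\le\|h_2\|$. Then either $\phi(G)\subset HE$, or $\phi\equiv\ad_h$ for some $h\in H$.
\end{thm}

\begin{proof}
We first fix constants. Let
\[
C_1=24|S||E|/c,\qquad C_2=10C_1/c,\qquad\eps=c/(100C_2),\qquad\theta=c/(40C_2).
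\]
Let $q_0$ be given by Lemma \ref{windows} for this $\eps$, and let $\Lambda=\max\{m,q_0,60/c\}$. We shall use finitely many of the generic statements above, with parameters depending only on these constants.

We also record a pigeonhole argument.
\begin{itemize}
\item[$(**)$] Let $I,\sigma$ be segments, with $|\sigma|\le\lambda$, and let $\beta>0$. The elements $\gamma$ such that $\ov(I,\gamma\sigma)\ge2\beta\lambda$ fall into at most $1/\beta$ classes, so that $\ov(I,\gamma'\gamma^{-1}I)\ge\beta\lambda-1$ whenever $\gamma,\gamma'$ are in the same class.
\end{itemize}
Indeed, the shadow of $\gamma^{-1}I$ on $\sigma$ contains an interval $[k\beta\lambda,(k+1)\beta\lambda]$ with $k$ an integer. We classify by $k$ and use (T1).

Composing $\phi$ on both sides with elements of $\Inn_H(G)$, we may assume that $h_1,h_2$ are cyclically reduced. In each case below we choose a point $y$ depending only on $\phi$, and we let $A=(o,h_2o)$ and $B=(y,h_2y)=(y,\phi(h_1)y)$. Replacing $h_1,h_2$ by their $l$-th powers, with $l$ large, we ensure that
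\begin{equation}\label{AB}
\ov(A,B)\ge0.9|A|,\qquad|B|\le2|A|,\qquad|A|\ge cn\|h_2\|.
\end{equation}

\emph{Case 1: $\lambda(\phi)<\Lambda$.} Choose $y$ moved at most $\Lambda$ by $\phi(S)$. Subdivide $A$ into $\|h_2\|$ pieces $k'J_i$, and $B$ into $\|h_1\|$ pieces $\phi(k)(y,\phi(W_j)y)$, with $k,k'\in H$ (we ignore orientations). At most $2\|h_2\|$ pairs of tiles on $A$ meet non-degenerately. By \eqref{tile} and \eqref{AB}, a piece of $A$ and a piece of $B$ overlap by at least $cn/3$. Proposition \ref{bounded} applies to $\ad_{k'}^{-1}\circ\phi\circ\ad_k$ and the point $k'^{-1}\phi(k)y$. We get $\phi\equiv\ad_{k'k^{-1}}$.

\smallskip
Before going on, we note that \emph{if $\phi^{-1}(HE)$ has finite index, then $\phi(G)\subset HE$}. Indeed, $\phi^{-1}(H)$ then contains a normal subgroup of finite index, so any $\gamma\in\phi(G)$ conjugates a non-trivial power of $h_2$ into $H$. Case 1, applied to $\ad_\gamma$ or its inverse, gives $\gamma\in HE$.

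This settles the case where $\phi(G)$ is virtually cyclic, since $\grp{h_2}$ then has finite index in it. By Lemma \ref{exist}, we may now assume that $\phi$ defines an $m$-regular action on $(X,d/\lambda)$, with base point $y$ and $\lambda\ge\Lambda$. Let $T=n\|h_1\|$. Theorem \ref{uniform} gives $|B|\ge c\lambda T$, so
\begin{equation}\label{steps}
T\le2|A|/(c\lambda).
\end{equation}
We subdivide $B$ into $T$ \emph{steps}, one for each letter of $S^{\pm1}$ in $h_1$. Each step is a translate of one of the segments $\sigma_s=(y,\phi(s)y)$, which have length $\le\lambda$.

\smallskip
\emph{Case 2: $\lambda\ge\theta n$.} The shadows of the steps on $A$ cover a length $\ge0.45c\lambda T$. So at least $cT/5$ steps overlap $A$ by at least $c\lambda/4$. At least $cn/5$ of them come from a single letter $W_j^{\pm1}$ of $h_1$. These have the form $\phi(kw_{j,t})\sigma_s$, with $k\in H$ fixed and distinct times $t$.

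By $(**)$ with $\beta=c/8$, at least $c^2n/(40|S|)$ of these times give the same $s$ and the same class. If $t,t'$ are two of them, $A$ overlaps its translate by $\phi(kw_{j,t'}w_{j,t}^{-1}k^{-1})$ by at least $c\theta n/9$. This element lies in $HE$ by Corollary \ref{sep}. So these $w_{j,t}$ belong to one coset of $k^{-1}\phi^{-1}(HE)k$. By Lemma \ref{coset}, $\phi^{-1}(HE)$ has finite index, and $\phi(G)\subset HE$.

\smallskip
\emph{Case 3: $\Lambda\le\lambda<\theta n$.} We show that this is impossible. Let $q=\lceil C_2\lambda\rceil$, so that $q_0\le q\le2C_2\lambda\le cn/20$. Subdivide $A$ according to the windows. By \eqref{AB}, there are at most $2|A|/(cq)$ of them.

Consider the tiles on $A$ of the windows and of the steps. The intersections of a window tile with a step tile cover a length $\ge0.9|A|$. By \eqref{steps}, at most $4|A|/(c\lambda)$ of them are non-degenerate, so those of length $\le c\lambda/10$ contribute at most $0.4|A|$. By Lemma \ref{windows}, windows which are not $\eps$-good contribute at most $cn\|h_2\|/10\le0.1|A|$. The remaining intersections thus cover a length $\ge0.4|A|$.

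Let $I$ be the piece of $A$ given by a good window. A step $\gamma\sigma_s$ which forms a remaining intersection with $I$ satisfies $\ov(I,\gamma\sigma_s)\ge c\lambda/10-1\ge c\lambda/12$. Apply $(**)$ with $\beta=c/24$. Since $c\lambda/24-1\ge c\lambda/50\ge\eps q$ and $E$ is normal, each class has at most $|E|$ elements. So there are at most $C_1$ such segments $\gamma\sigma_s$, and their shadows cover a length $\le C_1\lambda$. Summing over the windows, we get
\[
0.4|A|\le C_1\lambda\cdot2|A|/(cq)\le0.2|A|,
\]
a contradiction.
\end{proof}

\begin{cor}\label{aut}
Generically, an automorphism $\alpha$ satisfies $\alpha(H)\cap H\ne\{1\}$ if and only if $\alpha\in\Inn_H(G)K$, and $\Aut(G,H)=\Inn_H(G)\times K_H$.
\end{cor}

\begin{proof}
For $n$ large, Theorem \ref{uniform} shows that $HE$ contains no element of $S\setminus E$, so $HE\ne G$. If $\alpha(H)\cap H\ne\{1\}$, Theorem \ref{endo} applies to $\alpha$ or $\alpha^{-1}$, and gives $\alpha\in\Inn_H(G)K$. Conversely, if $\alpha\in K$, then $g^{-1}\alpha(g)$ takes finitely many values. So $\Fix\,\alpha$ has finite index and meets $H$ non-trivially.

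Since $H\cap E=\{1\}$, we have $\Inn_H(G)\cap K=\{1\}$. For the same reason, an element of $K$ preserving $H$ fixes it pointwise, hence commutes with $\Inn_H(G)$.
\end{proof}

\begin{rem}
Suppose that $K$ contains some $\alpha\ne\id$. As $\Fix\,\alpha$ has finite index, the probability that it contains $H$ does not tend to 0. So $\Aut(G,H)=\Inn_H(G)$ holds with probability tending to 1 if and only if $K$ is trivial.
\end{rem}

\section{A group with no invariant quasimorphism}\label{secex}

This section is independent of the previous ones.

\begin{thm}\label{example}
There is a 4-generated, torsion-free, acylindrically hyperbolic group $G$ such that, for each $u\in G$, there are $\nu\ge1$ and $t\in\Aut(G)$ with $t^\nu=1$ and
\begin{equation}\label{norm}
u\,t(u)\,t^2(u)\cdots t^{\nu-1}(u)=1 .
\end{equation}
Consequently $G$ has no non-zero $\Aut(G)$-invariant homogeneous quasimorphism, and $\Aut(G)$ is not acylindrically hyperbolic.
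\end{thm}

We impose the relations \eqref{norm} one at a time. To keep a uniform negative curvature, we arrange that $t(u),\dots,t^{\nu-1}(u)$ are short even though $u$ may be long.

\subsection{Models}

\begin{dfn}
A \emph{model} consists of a group $\Gamma$ with four marked elements $a,b,b',z$, a finite group $Q$ acting on $\Gamma$ by automorphisms, a cocompact cellular isometric action of $\Gamma$ on a $\mathrm{CAT}(-1)$ complex $X$ made of edges and hyperbolic triangles, and a subcomplex $Z$ of $Y=X/\Gamma$, subject to the following conditions.
\begin{itemize}
\item[(M1)] The group $P=\grp{b,b'}$ is free of rank 2. There are vertices $o$ and $v_q$ ($q\in Q$), in pairwise distinct orbits and projecting into $Z$; their translates are called \emph{special}. The stabilizer of $v_q$ is $q(P)$, and $\Gamma$ acts freely outside the orbits of the $v_q$.
\item[(M2)] Each geodesic $[v_q,q(a)v_q]$ has length in $(0,1]$, projects into $Z$, and has no special vertex in its interior.
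\item[(M3)] The element $z$ translates by 1 along a geodesic line containing no special vertex. This line contains a point $x$ whose image in $Y$ is at distance $\ge1$ from $Z$, and such that $d(x,\gamma x)\ge1$ for all $\gamma\ne1$.
\end{itemize}
\end{dfn}

The group $Q$ is not required to act on $X$. Our initial model has $\Gamma$ free on $a,b,b',z$ and $Q$ trivial. Here $X$ is the Bass--Serre tree of a graph of groups with vertices $o,v,x$, edges $[o,v]$ and $[o,x]$, a loop $a$ at $v$, and a loop $z$ at $x$, all of length 1. The only non-trivial group is $P$, at $v$, and $Z$ is the union of $[o,v]$ and the loop $a$.

\subsection{Filling polygons}

A \emph{polygon} for an element $r\in\Gamma$ is a sequence of special vertices $x_0,\dots,x_k=rx_0$, with consecutive ones distinct. Its \emph{sides} are the geodesics $[x_{i-1},x_i]$. A side is \emph{short} if it has length $\le1$ and projects into $Z$. We fill two types of polygons by discs made of hyperbolic triangles.

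\emph{Type I: all sides are short.} We cone off the sides to an interior apex, using isosceles triangles with legs of length 1. We require the total angle at the apex to be at least $2\pi$.

\emph{Type II: one side, called long, has arbitrary length $L$, and the others are short, with a common length $\ell$.} We cone off the short sides to the midpoint of the long side. The first and last triangles are right-angled at the ends of the long side, with legs $L/2$ and $\ell$. Their hypotenuse $R$ satisfies $\cosh R=\cosh(L/2)\cosh\ell$. The other triangles are isosceles, with legs $R$. We require the total angle at the apex to be at least $\pi$, so that the long side is a geodesic of the disc.

In both cases, the requirement is met as soon as the number of sides exceeds a bound depending only on the set of side lengths. An isosceles triangle with base $\ell\le1$ and legs $R\ge\ell$ has base angles of cosine $\tanh(\ell/2)/\tanh R<1/\sqrt2$. So \emph{the angle of the disc at each corner $x_i$ is at least $\pi/4$}.

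In type II, the isosceles triangles have height $h$ given by $\cosh h=\cosh R/\cosh(\ell/2)$, so $h\ge L/2$. Thus all points of the short sides are at distance $\ge L/2$ from the apex. By the triangle inequality:
\begin{itemize}
\item[$(\dagger)$] in a disc of type II, the distance from a point of the long side to the union of the short sides is its distance to the nearer end of the long side.
\end{itemize}

View $Y$ as a finite complex of groups, with trivial edge and face groups. Given finitely many polygons, subdivide $Y$ so that their sides are edge paths, and attach the discs. We get a complex of groups $Y'$, whose fundamental group $\Gamma'$ is the quotient of $\Gamma$ by the normal closure of the elements $r$. The links of its local developments are obtained from those of $X$ by adding orbits of edges of two kinds:
\begin{itemize}
\item \emph{straight edges}, coming from interior points of sides; they have length $\ge\pi$, and join two directions at distance $\ge\pi$ because sides are geodesic;
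\item \emph{corner edges}, of length $\ge\pi/4$, at special vertices only.
\end{itemize}
Call \emph{bad} an embedded cycle of length $<2\pi$ in one of these links. A bad cycle must contain a corner edge, and it contains at most 7 of them.

\begin{lem}\label{glue}
Assume that there is no bad cycle, and that the kernel of $\Gamma\to\Gamma'$ is $Q$-invariant. Then $Y'$ defines a model with group $\Gamma'$, where $Z'$ is the union of $Z$ and the discs of type I. There is an equivariant 1-Lipschitz map $X\to X'$.
\end{lem}

\begin{proof}
By the link condition, $Y'$ has curvature $\le-1$. Such a complex of groups is developable, and its simply connected development $X'$ is $\mathrm{CAT}(-1)$ \cite[II.5.2, II.5.6 and III.$\mathcal C$.4.17]{BH}. In particular vertex groups embed in $\Gamma'$, which gives (M1). A geodesic of $X$ with no special vertex in its interior remains a local geodesic, hence a geodesic, since only straight edges are added along it. This gives (M2) and the first assertion of (M3).

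Consider a piecewise geodesic path of length $<1$ in $Y'$, starting at the image of $x$, and stop it if it reaches $Z'$. It can enter a new disc only through a long side. Replace each excursion which returns to that side by the corresponding subsegment of the side. If a last excursion ends on a short side, replace it by the subsegment going to the nearer end of the long side. By $(\dagger)$, we obtain a path of length $<1$ in $Y$, which reaches $Z$ if the original path reached $Z'$. So the original path avoids $Z'$. If it is a loop, it represents the same element of $\Gamma'$ as the new loop, which is trivial in $\Gamma$ by (M3). This proves (M3) for $Y'$.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
Consider a model in which the marked elements generate $\Gamma$, and let $u\in\Gamma\setminus\{1\}$. There is another such model, with groups $\Gamma'$ and $Q'\supset Q$, together with a $Q$-equivariant epimorphism $\Gamma\to\Gamma'$ respecting the marked elements and an equivariant 1-Lipschitz map $(X,x)\to(X',x')$, such that \eqref{norm} holds in $\Gamma'$ for some $t\in Q'$ of order $\nu$.
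\end{prop}

\begin{proof}
\emph{Step 1: adding small copies.} Multiply all edge lengths of $X$ by a small factor, and replace each triangle by the hyperbolic triangle with the new side lengths. Angles do not decrease, so the resulting complex $X_0$ is $\mathrm{CAT}(-1)$, and geodesic edge paths remain geodesic. We choose the factor so that all geodesics $[o,q(u)o]$, for $q\in Q$, have length $\le1$ in $X_0$. Let $Y_0=X_0/\Gamma$. Fix $\nu\ge8$ so large that the angle requirements hold for $\nu$-gons whose side lengths are among those of the $[o,q(u)o]$ in $X$ and $X_0$.

In the free product $Q*\grp{t\mid t^\nu}$, the cosets $Q$ and $qt^jQ$ (for $q\in Q$ and $0<j<\nu$) are pairwise distinct. Moreover the cyclic words
\begin{equation}\label{words}
t^{\pm1}q_1t^{\pm1}q_2\cdots t^{\pm1}q_l\qquad(1\le l\le7,\ q_i\in Q),
\end{equation}
in which $q_i\ne1$ whenever it stands between opposite exponents, are non-trivial. By residual finiteness, there is a finite quotient $Q'$ in which both factors embed and these two facts remain true.

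Let $\Gamma_1$ be the kernel of the natural map $(\Gamma\rtimes Q)*_QQ'\to Q'$. It is the free product of the groups $q(\Gamma)$, for $qQ\in Q'/Q$, and $Q'$ acts on it. We identify each factor with $\Gamma$ using a coset representative, and we include $1$ and the above elements $qt^j$ among the representatives. Realize $\Gamma_1$ by wedging at $o$ the complex $Y$, for the trivial coset, and a copy of $Y_0$ for each other coset. Add all these copies to $Z$. This is a model, with finite group $Q'$: if $q'$ is a representative and $q\in Q$, then $v_{q'q}$ is the vertex $v_q$ of the copy $q'Q$.

\smallskip
\emph{Step 2: imposing \eqref{norm}.} For each coset $q\grp t$ in $Q'$, consider the element $q(u)\,qt(u)\cdots qt^{\nu-1}(u)$. The images of $o$ under its partial products form a polygon. Its sides are translates of the geodesics $[o,qt^j(u)o]$, and the $j$-th one projects into the copy indexed by $qt^jQ$.

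If $q\grp t$ is disjoint from $Q$, the polygon is of type I. Otherwise we may take $q\in Q$. By our choice of representatives, all sides but the first are then copies of $[o,uo]\subset X_0$, so the polygon is of type II.

All corners are in the orbit of $o$. The link of $o$, with the straight edges added, is a disjoint union of graphs indexed by $Q'/Q$. There is one corner edge for each $q\in Q'$, and it joins the graph $qQ$ to the graph $qtQ$. A bad cycle would therefore give a word \eqref{words} which is trivial in $Q'$; the condition on the $q_i$ holds because no edge is used twice. So Lemma \ref{glue} yields a model, with group $\Gamma_2$, in which \eqref{norm} holds.

\smallskip
\emph{Step 3: returning to four generators.} For each $s\in\{a,b,b',z\}$ with $t(s)\notin P$, let
\[
r_s=t(s)\,y_{s,0}\,a\,y_{s,1}\,a\cdots a\,y_{s,k},
\]
where the $y_{s,j}\in P$ are to be chosen. For $q\in Q'$, consider the polygon for $q(r_s)$ with vertices
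\[
v_q,\quad q(t(s))v_q,\quad q(t(s)y_{s,0}a)v_q,\quad q(t(s)y_{s,0}ay_{s,1}a)v_q,\quad\dots,\quad q(r_s)v_q .
\]
Its first side is $[v_q,qt(s)v_q]$, and the $k$ others are translates of $[v_q,q(a)v_q]$. So it is of type II, and we fix $k$ large enough for all these polygons. The sides, up to translation, do not depend on the $y_{s,j}$. Hence neither do the straight edges.

The link of $v_q$, with the straight edges added, is a metric graph on which $P$ acts through $q$, freely and with finite quotient. Since the $v_q$ are in distinct orbits, its corner edges all come from the polygons $q(r_s)$. There is one for each triple $(s,j,g)$ with $g\in P$. It joins $g\xi_{s,j}$ to $gy_{s,j}\xi'_{s,j}$, where the directions $\xi_{s,j},\xi'_{s,j}$ do not depend on our choice.

Let $F\subset P$ be the set of elements which, for some $q$, take one of these directions to within $2\pi$ of one of them. It is finite. A bad cycle would give a relation
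\[
y_1^{\pm1}g_1y_2^{\pm1}g_2\cdots y_l^{\pm1}g_l=1\qquad(1\le l\le7,\ g_i\in F),
\]
where the $y_i$ are among the letters $y_{s,j}$, and $g_i\ne1$ whenever it stands cyclically between a letter and its inverse. These finitely many words are non-trivial in the free product of $P$ with the free group on the letters $y_{s,j}$. As $P$ is a non-abelian free group, some retraction of this free product onto $P$ kills none of them \cite{Bau}. We choose the $y_{s,j}$ accordingly, and Lemma \ref{glue} yields a model with group $\Gamma'$.

The image of $\Gamma$ in $\Gamma'$ is $Q$-invariant and contains every $t(s)$. It is therefore invariant under the finite group $Q'=\grp{Q,t}$. Since its $Q'$-translates generate $\Gamma'$, it equals $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Enumerate the words $u_1,u_2,\dots$ in $a,b,b',z$. Starting from the initial model, apply Proposition \ref{step} to each in turn, skipping those which are already trivial. We get models $(\Gamma_i,Q_i,X_i)$ with points $x_i$. Let $G$ be the direct limit of the $\Gamma_i$. Each $Q_i$ acts on $G$, so \eqref{norm} holds. A finite subgroup of $\Gamma_i$ fixes a point of $X_i$, so $\Gamma_i$ and $G$ are torsion-free. The free group $P$ embeds in $G$, so $G$ is not virtually cyclic.

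The displacements of the four generators at $x_i$ do not increase with $i$. Hence $G$ acts on the ultralimit $(X_\omega,x)$ of the spaces $(X_i,x_i)$, which is $\mathrm{CAT}(-1)$. By (M3), $z$ translates by 1 along a line through $x$, and $d(x,\gamma x)\ge1$ for all $\gamma\ne1$ in $G$.

Fix $R$. If $k$ is large enough, $\mathrm{CAT}(-1)$ comparison shows that any $\gamma$ moving $z^{-k}x$ and $z^kx$ by at most $R$ sends $x$ to within $R$ of $x$, and to within $1/4$ of the axis of $z$. The points $\gamma x$ are 1-separated, so there are finitely many such $\gamma$. Thus $z$ is a loxodromic WPD element, and $G$ is acylindrically hyperbolic by \cite[Theorem 1.2]{Osin}.

If $\psi$ is an $\Aut(G)$-invariant homogeneous quasimorphism with defect $D$, then \eqref{norm} gives $\nu|\psi(u)|\le(\nu-1)D$. So $\psi$ is bounded, hence zero. Finally, Fournier-Facio and Wade \cite[Theorem 5.1]{FW} proved that, if the center of $G$ has infinite index and $\Aut(G)$ is acylindrically hyperbolic, then the space of such quasimorphisms is infinite-dimensional. Hence $\Aut(G)$ is not acylindrically hyperbolic.
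\end{proof}

\begin{rem}
By \cite[Theorem 1.2]{Osin}, this group $\Aut(G)$ has no proper infinite hyperbolically embedded subgroup, although $\Inn_H(G)$ is generically malnormal in it. We do not know whether a finitely presented example exists.
\end{rem}

\end{document}
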